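\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddc}{dd^c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bfm}{\mathbf{m}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

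\title[Asymptotics of the height pairing for forms]
{A short proof of the asymptotics of the Archimedean height pairing
for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Cao's theorem on the asymptotics of the
Archimedean height pairing of differential forms on a degeneration of
Riemann surfaces. One explicit approximate potential replaces the
spectral theory of the fibers. The proof needs no K\"ahler metric and no
base change, identifies the logarithmic coefficient for non-reduced
fibers too, and bounds the remainder by $O(1/\log|s|^{-1})$. An example
shows that this bound is sharp, so the pairing need not be H\"older
continuous.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout, $X$ is a complex surface and $\pi\colon X\to\D$ is a proper
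holomorphic map onto the unit disk. The fibers $X_s=\pi^{-1}(s)$ are
connected, and $\pi$ is a submersion over $\D^\circ=\D\setminus\{0\}$.
The central fiber is arbitrary. We write it as a divisor
$X_0=\sum_{i=1}^N m_iC_i$, with the $C_i$ distinct and irreducible.

We call a smooth real $(1,1)$-form $\alpha$ on $X$ \emph{fiberwise
exact} if $\int_{X_s}\alpha=0$ for all $s\neq0$. It need not be closed.
A \emph{potential} of $\alpha$ on $X_s$ is a smooth real function
$\varphi_s$ with $\alpha|_{X_s}+\ddc\varphi_s=0$. It exists and is unique
up to a constant.

\begin{definition}[Cao \cite{Cao26a}]
The \emph{Archimedean height pairing} of two fiberwise exact forms is
\[
\la\alpha,\beta\ra(s)=\int_{X_s}\varphi_s\,\beta,\qquad s\in\D^\circ,
\]
where $\varphi_s$ is any potential of $\alpha$ on $X_s$.
\end{definition}

The pairing is bilinear, and it is symmetric by Stokes' theorem. It is
smooth on $\D^\circ$, because normalized solutions of the Poisson
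equation vary smoothly in a smooth family of compact Riemann surfaces.
To describe it near $0$, let $M=(C_i\cdot C_j)$ be the intersection
matrix, let $M^+$ be its Moore--Penrose pseudoinverse, and put
\[
\bv_\alpha=\Bigl(\int_{C_1}\alpha,\dots,\int_{C_N}\alpha\Bigr)^T .
\]

\begin{theorem}\label{thm:main}
Let $\alpha,\beta$ be fiberwise exact, and set
$c_{\alpha,\beta}=\bv_\alpha^T(M^+)^T\bv_\beta$. There is
$\kappa\in\R$ such that
\[
\la\alpha,\beta\ra(s)=c_{\alpha,\beta}\log|s|^2+\kappa
+O\Bigl(\frac1{\log|s|^{-1}}\Bigr)\qquad\text{as }s\to0.
\]
Hence $\la\alpha,\beta\ra-c_{\alpha,\beta}\log|s|^2$ extends continuously
to $\D$, and $\la\alpha,\beta\ra$ is bounded near $0$ if and only if it
extends continuously to $\D$.
\end{theorem}

This contains the main theorem of \cite{Cao26a}, which gives the
continuous extension for K\"ahler $X$, and the formula for
$c_{\alpha,\beta}$ when $X_0$ is reduced. Our aim is a simpler proof.
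The argument of \cite{Cao26a} splits the potential into low and high
frequencies. It rests on the Dai--Yoshikawa theorem on small eigenvalues
\cite{DY25}, on uniform Sobolev and heat kernel bounds, on a compactness
argument along the singular fiber, on Barlet's expansion of fiber
integrals, and on semistable reduction. We use none of these. Beyond the
basic theory of Riemann surfaces and line bundles, we quote only
embedded resolution of curves and Zariski's lemma.

At the end of \cite[Section~4]{Cao26a}, Cao asks whether the pairing is
H\"older continuous when $X_0$ is reduced and $\bv_\alpha=\bv_\beta=0$.
The answer is no.

\begin{proposition}\label{prop:example}
There are a K\"ahler degeneration with $X_0$ reduced and reducible, a
fiberwise exact form $\alpha$ with $\bv_\alpha=0$, and a constant
$\kappa$, such that
\[
\la\alpha,\alpha\ra(s)=\kappa+\frac1{2\log|s|^2}
\qquad\text{for all small }s\neq0.
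\]
\end{proposition}

\begin{remark}
The analogous asymptotics for divisors are due to Holmes--de Jong
\cite{HdJ15}. The pairing of forms was motivated by the work of
Filip--Tosatti \cite{FT23} on elliptic K3 surfaces. Remainders of order
$1/\log$ also occur in Silverman's expansions of canonical heights
\cite{Sil92}.
\end{remark}

Here is the idea of the proof. After blowing up, $X_0$ has simple normal
crossings. Let $\sigma_i$ be the canonical section of $\mathcal O(C_i)$.
For suitable metrics, the functions
\[
\chi_i=\frac{m_i\log\|\sigma_i\|^2}{\log|s|^2}
\]
add up to $1$ on $X_s$. Suppose that $\bv_\alpha=0$. Then $\alpha$ has a
potential $u_i$ on each $C_i$. We extend the $u_i$ smoothly to $X$ and
form $f=\sum\chi_iu_i$. With $L=\log|s|^{-2}$, this function solves the
Poisson equation on $X_s$ up to an error $O(1/L)$. On the other hand,
$X_s$ is covered by boundedly many disks and cylinders of length $O(L)$,
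so inverting $\ddc$ costs at most a factor $O(L)$. Thus $\alpha$ has
uniformly bounded potentials, and one integration by parts gives the
limit of the pairing. The logarithmic term appears when we subtract
Chern forms to arrange $\bv_\alpha=\bv_\beta=0$.

\begin{remark}
Several ingredients come from earlier work. The subtraction of Chern
forms, classical in Arakelov theory, is taken from
\cite[Section~4]{Cao26a}. Lemma~\ref{lem:integral} is the fiber integral
lemma of \cite[Appendix~A]{Cao26a} (see also \cite[Section~4]{Yos07}),
for which we give a shorter proof. Lemma~\ref{lem:osc} is an elementary
counterpart of the bound $\lambda_1\gtrsim1/L$ of \cite{DY25}. That
bound was reproved and generalized in \cite{Cao26b} through an
$L^\infty$ estimate of the same order as ours, using Monge--Amp\`ere
equations and Li's Skoda inequality on logarithmic charts \cite{Li24}.
The $\chi_i$ are essentially the coordinates of the logarithm map to the
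dual graph, as in \cite{BJ17}. Amini--Nicolussi \cite{AN22} use such
maps to approximate solutions of the Poisson equation near a stable
curve by solutions on its components and its graph. The simplification
here comes from the single formula $f=\sum\chi_iu_i$, which needs no
matching conditions at the nodes.
\end{remark}

Section~\ref{sec:prep} fixes coordinates and computes a fiber integral.
Section~\ref{sec:potentials} bounds the potentials.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:pairing}, and
Proposition~\ref{prop:example} in Section~\ref{sec:example}.

\subsection*{Notation and conventions}
We normalize $d^c$ so that
$\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. We always take
$s\neq0$ small and write $L=\log|s|^{-2}\geq1$. The letter $K$ denotes
positive constants that may change from line to line. These constants,
and those implicit in $O(\cdot)$, do not depend on $s$. We write
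$\osc\psi=\sup\psi-\inf\psi$.

\section{Technical preparation}\label{sec:prep}

Until the last step of Section~\ref{sec:pairing} we work in the
following situation.

\begin{setup}\label{setup}
The curves $C_i$ are smooth and meet transversally, and no three of them
pass through one point. The multiplicities $m_i$ are arbitrary.
\end{setup}

Choose a smooth Hermitian metric on each $\mathcal O(C_i)$ and put
$g_i=\log\|\sigma_i\|^2$. The function $\sum m_ig_i-\log|\pi|^2$ extends
smoothly to $X$. After rescaling one metric by a smooth function, we may
therefore assume that
\begin{equation}\label{eq:sum}
\sum_i m_ig_i=\log|s|^2\qquad\text{on }X_s .
\end{equation}
The Chern form $\gamma_i$ of $\mathcal O(C_i)$ is smooth on $X$ and
satisfies
\begin{equation}\label{eq:chern}
\gamma_i+\ddc g_i=0\quad\text{on }X\setminus X_0,
\qquad \int_{C_j}\gamma_i=C_i\cdot C_j .
\end{equation}

\subsection{Flat coordinates on the fibers}
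Each point of $X_0$ is the center of a coordinate bidisk
$U=\{|z|<r,\ |w|<r\}$, with $r\le1$, such that on a slightly larger
bidisk
\[
\pi=z^aw^b,\qquad a\geq1,\quad b\geq0 .
\]
We call $U$ \emph{nodal} if $b>0$. Fix finitely many such charts whose
halves $U'=\{|z|<r/2,\ |w|<r/2\}$ cover $X_0$. Since $\pi$ is proper,
the halves also cover $X_s$ for small $s$. Up to a function smooth on
$\overline U$, we have $g_i=0$, $\log|z|^2$ or $\log|w|^2$, according as
$C_i\cap U$ is empty, $\{z=0\}$ or $\{w=0\}$. The last case occurs only
in nodal charts. In particular
\begin{equation}\label{eq:gbound}
|g_i|\le KL\qquad\text{on }X_s .
\end{equation}

A \emph{piece} is a connected component $P$ of some $X_s\cap U$, and its
\emph{core} is $P\cap U'$. Each piece has a flat conformal metric
$|d\tau|^2$, where $\partial/\partial\tau$ is the restriction of a
holomorphic vector field $\xi$ defined near $\overline U$:
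\begin{itemize}
\item If $b=0$, the pieces are the $a$ disks $\{z=z_0\}$ with $z_0^a=s$.
We take $\tau=w$ and $\xi=\partial_w$.
\item If $b>0$, there are $k=\gcd(a,b)$ pieces. The piece through
$(z_0,w_0)$ is the cylinder
\[
\tau\longmapsto(z_0e^{b\tau},\,w_0e^{-a\tau}),
\]
where $\im\tau$ is taken modulo $2\pi/k$ and $\re\tau$ runs over an
interval of length at most $L$. The core is obtained by cutting off the
lengths $(\log2)/a$ and $(\log2)/b$ at the two ends. Here
$\xi=bz\partial_z-aw\partial_w$.
\end{itemize}
In both cases $\xi$ is tangent to the components of $X_0\cap U$. The
number of pieces is independent of $s$, and each piece has area $O(L)$.

For a $2$-form $\eta$ on $X_s$, define its density $\eta_U$ on
$X_s\cap U$ and its norm by
\[
\eta=\eta_U\,\frac{\sqrt{-1}}{2\pi}\,d\tau\wedge d\bar\tau,
\qquad
\|\eta\|=\int_{X_s}|\eta|+\max_U\sup_{X_s\cap U}|\eta_U| .
\]
Thus $(\ddc\psi)_U=\partial_\tau\partial_{\bar\tau}\psi$. If $\eta$ comes
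from a smooth $(1,1)$-form on $X$, then
\begin{equation}\label{eq:density}
\eta_U=-2\pi\sqrt{-1}\;\eta(\xi,\bar\xi)
\end{equation}
is a smooth function on $\overline U$ that does not depend on $s$. It
vanishes on each component of $X_0\cap U$ on which $\eta$ restricts to
zero.

\subsection{Asymptotics of a fiber integral}
Write $A\approx B$ if $A-B=O(|s|^\delta)$ for some $\delta>0$.

\begin{lemma}\label{lem:integral}
For every smooth $(1,1)$-form $\eta$ on $X$ and every $i$,
\[
\int_{X_s}g_i\,\eta\approx\Bigl(\int_{C_i}\eta\Bigr)\log|s|^2
+\mathrm{const}.
\]
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\eta$ is compactly
supported in one chart $U$. By the local form of $g_i$, and the symmetry
between $z$ and $w$ in a nodal chart, it suffices to prove for all such
$\eta$ that
\[
\int_{X_s}\eta\approx\mathrm{const},\qquad
\int_{X_s}\log|z|^2\,\eta\approx
\Bigl(\int_{\{z=0\}}\eta\Bigr)\log|s|^2+\mathrm{const}.
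\]
If $b=0$, both are immediate, since $X_s\cap U$ consists of $a$ disks
$\{z=z_0\}$ with $|z_0|=|s|^{1/a}$.

Let $b>0$. Let $\eta_1$ and $\eta_2$ be the restrictions of $\eta$ to
the $z$-axis and to the $w$-axis, pulled back to $U$ by the two
projections. The smooth function $(\eta-\eta_1-\eta_2)_U$ vanishes on
both axes, so it is $O(|zw|)$. On $X_s\cap U$ we have
$|zw|\le|s|^{1/(a+b)}$ and $\log|z|^2=O(L)$, and the area is $O(L)$.
Hence we may replace $\eta$ by $\eta_1+\eta_2$ on $X_s\cap U$.

The projection of $X_s\cap U$ to the $z$-disk is a $b$-sheeted covering
of the complement of a disk of radius $O(|s|^{1/a})$. The same holds for
the $w$-disk, with $a$ and $b$ exchanged. Using
$a\log|z|^2=\log|s|^2-b\log|w|^2$, we get
\begin{align*}
\int_{X_s}\eta&\approx b\int_{|z|<r}\eta_1+a\int_{|w|<r}\eta_2,\\
\int_{X_s}\log|z|^2\,\eta&\approx b\int_{|z|<r}\log|z|^2\,\eta_1
+\int_{|w|<r}\bigl(\log|s|^2-b\log|w|^2\bigr)\eta_2 . \qedhere
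\end{align*}
\end{proof}

\begin{corollary}\label{cor:degree}
If $\alpha$ is fiberwise exact, then $\sum_i m_i\int_{C_i}\alpha=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:sum}, $\sum m_i\int_{X_s}g_i\alpha=0$. Apply
Lemma~\ref{lem:integral} and take the coefficient of $\log|s|^2$.
\end{proof}

\section{Estimates of potentials}\label{sec:potentials}

We keep Setup~\ref{setup}. This section proves the following bound. In
\cite[Section~3]{Cao26a} the corresponding bound is $o(\sqrt L)$.

\begin{theorem}\label{thm:bounded}
If $\alpha$ is fiberwise exact and $\bv_\alpha=0$, then $\alpha$ has
potentials $\varphi_s$ with $\sup_{X_s}|\varphi_s|\le K$.
\end{theorem}

\subsection{The cost of inverting the Laplacian}

\begin{lemma}\label{lem:osc}
There is a constant $K$ such that
$\osc\psi\le KL\,\|\ddc\psi\|$ for all small $s\ne0$ and all real
$\psi\in C^\infty(X_s)$.
\end{lemma}

\begin{proof}
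Put $A=\|\ddc\psi\|$ and $E=\int_{X_s}d\psi\wedge d^c\psi$. By Stokes'
theorem,
\begin{equation}\label{eq:energy}
E=-\int_{X_s}(\psi-\min\psi)\,\ddc\psi\le A\osc\psi .
\end{equation}

Let $P$ be a piece with core $P'$, and use its flat metric. There is
$\epsilon>0$, independent of $s$, such that for each $p\in P'$ the ball
$B(p)$ of radius $\epsilon$ is a Euclidean disk in $P$. By the
Cauchy--Pompeiu formula, averaged over the radius,
$\partial_\tau\psi(p)$ differs from the mean of $\partial_\tau\psi$ on
$B(p)$ by at most $2\epsilon A$. Therefore
\[
|\nabla\psi(p)|\le K\bigl(\|\nabla\psi\|_{L^2(B(p))}+A\bigr).
\]

Any two points of $P'$ are joined in $P'$ by a minimizing unit speed
geodesic $p(t)$, $0\le t\le\ell$, with $\ell\le KL$. As it is
minimizing, a given point lies in $B(p(t))$ only for $t$ in a set of
diameter at most $2\epsilon$. By Fubini's theorem and the conformal
invariance of the Dirichlet integral,
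\[
\int_0^\ell\|\nabla\psi\|^2_{L^2(B(p(t)))}\,dt
\le2\epsilon\|\nabla\psi\|^2_{L^2(P)}\le KE .
\]
Integrating the gradient bound along the geodesic and applying the
Cauchy--Schwarz inequality gives $\osc_{P'}\psi\le K(\sqrt{LE}+LA)$.

Since $X_s$ is connected, $\psi(X_s)$ is an interval. It is covered by
the boundedly many sets $\psi(P')$. With \eqref{eq:energy} we obtain
\[
\osc\psi\le K\sqrt{LA\osc\psi}+KLA\le\tfrac12\osc\psi+KLA. \qedhere
\]
\end{proof}

\subsection{An approximate potential}
Suppose that $\bv_\alpha=0$. On each compact Riemann surface $C_i$,
solve $\alpha|_{C_i}+\ddc u_i=0$, and extend $u_i$ in any way to a smooth
real function on $X$. On $X_s$ define
\begin{equation}\label{eq:f}
f_\alpha=\frac1{\log|s|^2}\sum_i m_ig_iu_i,
\qquad e_\alpha=\alpha|_{X_s}+\ddc f_\alpha .
\end{equation}

\begin{lemma}\label{lem:glue}
We have $|f_\alpha|\le K$ and $\|e_\alpha\|\le K/L$.
\end{lemma}

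\begin{proof}
The first bound follows from \eqref{eq:gbound}. For the second, fix a
chart $U$. By \eqref{eq:sum}, \eqref{eq:chern} and the Leibniz rule, on
$X_s\cap U$ we have
\begin{equation}\label{eq:error}
\log|s|^2\cdot(e_\alpha)_U=\sum_i m_i\Bigl(g_i\,(\alpha+\ddc u_i)_U
+2\re\bigl(\xi g_i\cdot\bar\xi u_i\bigr)-u_i\,(\gamma_i)_U\Bigr).
\end{equation}
Put $\rho=|z|+|w|$ if $U$ is nodal, and $\rho=1$ otherwise. We claim that
the right side of \eqref{eq:error} is $O(\rho^{1/2})$.

Since $\xi=O(\rho)$, each of $\bar\xi u_i$, $(\gamma_i)_U$ and
$(\alpha+\ddc u_i)_U$ is $O(\rho)$, by \eqref{eq:density}. The function
$\xi g_i$ is bounded, because $\xi\log|z|^2=b$ and, in a nodal chart,
$\xi\log|w|^2=-a$. This handles the last two terms. It also handles the
first term when $C_i$ does not meet $U$. Otherwise, say
$C_i\cap U=\{z=0\}$. The form $\alpha+\ddc u_i$ restricts to zero on
$C_i$, so its density is $O(|z|)$. The first term is then
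$O\bigl(|z|(1+|\log|z||)\bigr)=O(|z|^{1/2})$, and the claim follows.

Finally, $\rho^{1/2}$ is bounded, and so is its integral over each
piece. Indeed, the disks have fixed area, while on a cylinder
$|z|^{1/2}$ and $|w|^{1/2}$ are at most $1$ and decay exponentially away
from one end. Hence $L\|e_\alpha\|\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\varphi_s$ be the potential of $\alpha$ for which
$\psi=\varphi_s-f_\alpha$ has minimum $0$. Then $\ddc\psi=-e_\alpha$.
Lemmas~\ref{lem:osc} and~\ref{lem:glue} give
$0\le\psi\le KL\|e_\alpha\|\le K$ and $|f_\alpha|\le K$.
\end{proof}

\section{Asymptotics of the pairing}\label{sec:pairing}

We first treat forms with zero integral on every component.

\begin{theorem}\label{thm:zero}
In Setup~\ref{setup}, let $\alpha,\beta$ be fiberwise exact with
$\bv_\alpha=\bv_\beta=0$, and let $u_i$ be a potential of $\alpha$ on
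$C_i$. Then
\[
\la\alpha,\beta\ra(s)=\sum_i m_i\int_{C_i}u_i\,\beta+O(1/L).
\]
\end{theorem}

\begin{proof}
Let $\varphi_s$ be uniformly bounded potentials of $\beta$, given by
Theorem~\ref{thm:bounded}. On $X_s$ we have
$\alpha=e_\alpha-\ddc f_\alpha$. By symmetry and Stokes' theorem,
\[
\la\alpha,\beta\ra(s)=\int_{X_s}\varphi_s\,\alpha
=\int_{X_s}\varphi_s\,e_\alpha+\int_{X_s}f_\alpha\,\beta .
\]
The first integral on the right is $O(1/L)$ by Lemma~\ref{lem:glue}. For
the second, insert \eqref{eq:f} and apply Lemma~\ref{lem:integral} to the
smooth forms $u_i\beta$.
\end{proof}

For general forms we need Zariski's lemma \cite[III.8.2]{BHPV}, which
holds with or without Setup~\ref{setup}. It says that the symmetric
matrix $M$ is negative semidefinite, with kernel spanned by
$\bfm=(m_1,\dots,m_N)^T$. Consequently
\begin{equation}\label{eq:zariski}
\bfm^T\bv=0\quad\Longrightarrow\quad MM^+\bv=\bv .
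\end{equation}

\begin{theorem}\label{thm:snc}
In Setup~\ref{setup}, let $\alpha,\beta$ be fiberwise exact. Let
$D=\sum x_iC_i$ be a real divisor with $D\cdot C_j=\int_{C_j}\alpha$ for
all $j$. Then there is $\kappa\in\R$ such that
\[
\la\alpha,\beta\ra(s)=\Bigl(\int_D\beta\Bigr)\log|s|^2+\kappa+O(1/L).
\]
\end{theorem}

\begin{proof}
Let $(y_i)=M^+\bv_\beta$, and put
\[
\alpha'=\alpha-\sum x_i\gamma_i,\qquad\beta'=\beta-\sum y_i\gamma_i .
\]
By \eqref{eq:chern}, $\gamma_i$ is fiberwise exact with potential $g_i$.
So $\alpha'$ and $\beta'$ are fiberwise exact. We have
$\bv_{\alpha'}=0$ by the choice of $D$, and $\bv_{\beta'}=0$ by
Corollary~\ref{cor:degree} and \eqref{eq:zariski}. By bilinearity and
symmetry,
\[
\la\alpha,\beta\ra(s)=\sum_i x_i\int_{X_s}g_i\,\beta
+\sum_i y_i\int_{X_s}g_i\,\alpha'+\la\alpha',\beta'\ra(s).
\]
Apply Lemma~\ref{lem:integral} to the two sums and
Theorem~\ref{thm:zero} to the last term. Since $\bv_{\alpha'}=0$, only
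the first sum contributes a logarithm, with coefficient
$\sum x_i\int_{C_i}\beta=\int_D\beta$.
\end{proof}

We now drop Setup~\ref{setup}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By embedded resolution of curves \cite[II.7]{BHPV}, there is a finite
composition $\mu\colon Y\to X$ of blow-ups at points over $0$ such that
$\pi\circ\mu$ satisfies Setup~\ref{setup}. The fibers over $\D^\circ$ do
not change, so $\la\mu^*\alpha,\mu^*\beta\ra=\la\alpha,\beta\ra$. The
components of $Y_0$ are the strict transforms $\widetilde C_i$, with
multiplicities $m_i$, and the exceptional curves. On the latter,
$\mu^*\alpha$ and $\mu^*\beta$ restrict to zero.

Corollary~\ref{cor:degree} on $Y$ thus gives $\bfm^T\bv_\alpha=0$. Put
$\bx=M^+\bv_\alpha$ and $D=\sum x_iC_i$. By \eqref{eq:zariski} and the
projection formula,
\[
\mu^*D\cdot\widetilde C_j=D\cdot C_j=\int_{\widetilde C_j}\mu^*\alpha,
\qquad
\mu^*D\cdot F=0=\int_F\mu^*\alpha
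\]
for all $j$ and all exceptional curves $F$. So Theorem~\ref{thm:snc}
applies on $Y$ to the divisor $\mu^*D$. The coefficient of $\log|s|^2$ is
\[
\int_{\mu^*D}\mu^*\beta=\bx^T\bv_\beta=\bv_\alpha^T(M^+)^T\bv_\beta
=c_{\alpha,\beta}.
\]
This proves the expansion. Since the pairing is smooth on $\D^\circ$,
the continuous extension follows. Finally, boundedness near $0$ and
continuous extendability of $\la\alpha,\beta\ra$ are both equivalent to
$c_{\alpha,\beta}=0$.
\end{proof}

\section{Failure of H\"older continuity}\label{sec:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Take the Tate family with fibers $X_s=\C^*/s^{2\Z}$. Its central fiber
has Kodaira type $I_2$, so it is a reduced union of two smooth rational
curves. Over a small disk, which we take as the base, the total space is
smooth and K\"ahler. The functions $(z,s)$ with $1/2<|z|<2$ are
coordinates on an open set $V\subset X$, which meets $X_0$ in an annulus
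in the smooth locus.

Write $t=\log|z|^2$ and $\theta=\arg z$. Choose a smooth function
$h\colon\R\to\R$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$.
On $V$ put
\[
\alpha=-\ddc\bigl(h(t)\bigr)=-h''(t)\,dt\wedge\frac{d\theta}{2\pi}.
\]
This form is supported in $\{0\le t\le1\}$, so it extends by zero to a
smooth form on $X$. Since $\int h''=0$, it is fiberwise exact and
$\bv_\alpha=0$.

On $X_s$ the function $t$ is defined modulo $2L$. The function
\[
\varphi_s=h(t)-\frac t{2L},\qquad0\le t\le2L,
\]
vanishes at both ends and has slope $-1/(2L)$ near them. It therefore
defines a smooth function on $X_s$, which is a potential of $\alpha$.
Since $\int h'=1$,
\[
\la\alpha,\alpha\ra(s)=\int_0^{2L}\Bigl(h'(t)-\frac1{2L}\Bigr)^2dt
=\int_0^1h'(t)^2\,dt-\frac1{2L}.
\]
This is the stated formula. The remainder is not $O(|s|^\delta)$ for any
$\delta>0$.
\end{proof}

\begin{thebibliography}{Cao26b}

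\bibitem[AN22]{AN22}
O.~Amini and N.~Nicolussi, \emph{Moduli of hybrid curves II: Tropical and
hybrid Laplacians}, arXiv:2203.12785.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex
surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem[BJ17]{BJ17}
S.~Boucksom and M.~Jonsson, \emph{Tropical and non-Archimedean limits of
degenerating families of volume forms}, J. \'Ec. polytech. Math.
\textbf{4} (2017), 87--139.

\bibitem[Cao26a]{Cao26a}
J.~Cao, \emph{The Archimedean height pairing for differential forms on
degeneration of Riemann surfaces}, arXiv:2603.04802.

\bibitem[Cao26b]{Cao26b}
J.~Cao, \emph{Asymptotics of small eigenvalues on degenerations of
K\"ahler manifolds}, arXiv:2605.08023.

\bibitem[DY25]{DY25}
X.~Dai and K.-I.~Yoshikawa, \emph{Degeneration of Riemann surfaces and
small eigenvalues of the Laplacian}, arXiv:2509.06151.

\bibitem[FT23]{FT23}
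S.~Filip and V.~Tosatti, \emph{Canonical currents and heights for K3
surfaces}, Camb. J. Math. \textbf{11} (2023), 699--794.

\bibitem[HdJ15]{HdJ15}
D.~Holmes and R.~de Jong, \emph{Asymptotics of the N\'eron height
pairing}, Math. Res. Lett. \textbf{22} (2015), 1337--1371.

\bibitem[Li24]{Li24}
Y.~Li, \emph{Uniform Skoda integrability and Calabi--Yau degeneration},
Anal. PDE \textbf{17} (2024).

\bibitem[Sil92]{Sil92}
J.~H.~Silverman, \emph{Variation of the canonical height on elliptic
surfaces. I. Three examples}, J. Reine Angew. Math. \textbf{426} (1992),
151--178.

\bibitem[Yos07]{Yos07}
K.-I.~Yoshikawa, \emph{On the singularity of Quillen metrics}, Math. Ann.
\textbf{337} (2007), 61--89.

\end{thebibliography}

\end{document}
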